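\documentclass[a4paper]{amsart}

\title{Linear relations between the Hodge and Chern numbers of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
The Hodge and Chern numbers of a compact hyperk\"ahler manifold are constrained by the
symmetries of the Hodge diamond, by the vanishing of the odd Chern classes and by the
Riemann--Roch theorem, which together give Salamon's relation. We prove that there is no
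other universal linear relation, in any dimension. For simply connected manifolds of
complex dimension at least $12$, the only further relations express the absence of
holomorphic forms of odd degree. For their Hodge numbers alone this holds from dimension
$10$ on, and for their Betti numbers in every dimension.
\end{abstract}

\maketitle

\pagestyle{myheadings}
\markboth{Hodge and Chern numbers of hyperk\"ahler manifolds}{Hodge and Chern numbers of hyperk\"ahler manifolds}

\section{Introduction}

Let $X$ be a \emph{hyperk\"ahler manifold} of complex dimension $2n$, by which we mean a
compact connected K\"ahler manifold carrying a holomorphic symplectic form. We do not
assume that $X$ is irreducible. The symplectic form gives isomorphisms
$TX\cong\Omega^1_X$ and $\Omega^p_X\cong\Omega^{2n-p}_X$ (see Fujiki \cite{F}). Together
with Hodge theory and the Hirzebruch--Riemann--Roch theorem \cite{H}, they yield three
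families of linear relations:
\begin{gather}
h^{p,q}=h^{q,p}=h^{2n-p,q}, \tag{H}\label{H}\\
c_{i_1}\cdots c_{i_r}=0\quad\text{if some $i_j$ is odd}, \tag{C}\label{C}\\
\chi^p:=\sum_q(-1)^qh^{p,q}=\int_X\ch(\Omega^p_X)\td(X). \tag{RR}\label{RR}
\end{gather}
By an identity of Libgober--Wood \cite{LW}, the Chern numbers can be eliminated from one
combination of these. The result is the relation between the Betti numbers found by
Salamon \cite{S}:
\begin{equation}
\sum_{i=0}^{4n}(-1)^i\bigl(3(i-2n)^2-n\bigr)\,b_i=0. \tag{S}\label{S}
\end{equation}
If $X$ is simply connected, it is a product of irreducible hyperk\"ahler manifolds
(Beauville \cite{B}), and in addition
\begin{equation}
h^{p,0}=0\quad\text{for $p$ odd}. \tag{O}\label{O}
\end{equation}

Salamon's relation is a basic tool for bounding the topology of hyperk\"ahler manifolds,
for instance in the work of Guan \cite{G} on fourfolds, and one would like to know whether
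more relations of this kind exist. For general K\"ahler manifolds, Kotschick--Schreieder
\cite{KS} determined all universal linear relations between Hodge and Chern numbers. For
hyperk\"ahler manifolds, Oberdieck--Song--Voisin \cite{OSV} showed that the Chern numbers
alone satisfy no linear relation besides \eqref{C}. To our knowledge, the case of Hodge
numbers, alone or together with Chern numbers, has remained open.

A \emph{linear relation} is a linear form with rational coefficients in the symbols
$h^{p,q}$ and $c_{i_1}\cdots c_{i_r}$. Since $h^{0,0}=1$, this includes relations with a
constant term. It \emph{follows from} other relations if it is a linear combination of
them. We prove the following two theorems.

\begin{theorem}\label{th:all}
Let $n\geq1$.
\begin{enumerate}
\item Every linear relation between the Hodge numbers of all hyperk\"ahler manifolds of
dimension $2n$ follows from \eqref{H} and \eqref{S}. The same holds for linear congruences
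modulo any integer prime to $30$.
\item Every linear relation between their Hodge and Chern numbers follows from \eqref{H},
\eqref{C} and \eqref{RR}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:sc}
Consider the simply connected hyperk\"ahler manifolds of dimension $2n$.
\begin{enumerate}
\item For $n\geq1$, every linear relation between their Betti numbers follows from
Poincar\'e duality, $b_1=0$ and \eqref{S}.
\item For $n\geq5$, every linear relation between their Hodge numbers follows from
\eqref{H}, \eqref{O} and \eqref{S}. For $n=2,3,4$ there is at most one more independent
relation, and the known examples satisfy exactly one more.
\item For $n\geq6$, every linear relation between their Hodge and Chern numbers follows
from \eqref{H}, \eqref{O}, \eqref{C} and \eqref{RR}.
\end{enumerate}
\end{theorem}

Thus the bound $n\geq5$ in part (2) cannot be lowered without constructing a new
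irreducible hyperk\"ahler manifold. We do not decide part (3) for $2\leq n\leq5$, and we
do not treat congruences at the primes $2,3,5$. Our proofs use products, so they say
nothing about relations valid only for irreducible manifolds.

As in \cite{KS}, we treat all dimensions at once by forming a graded ring. Here it is the
homogeneous coordinate ring of a projective plane (\S\ref{s:diamonds}). In this plane
\eqref{S} is the vanishing of one directional derivative at one point, \eqref{O} is a
symmetry along a line, and the numbers $\chi^p$ describe the restriction to a second
line. The product formulas of G\"ottsche--Soergel \cite{GS} provide the examples
(\S\ref{s:formulas}). If tori are allowed, five manifolds generate the ring of all
admissible diamonds (\S\ref{s:all}). Without tori a generator is missing in dimension
$4$. The main point is that it can be recovered after multiplication by the cube of a K3
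surface, through a cancellation between products of fourfolds and sixfolds
(\S\ref{s:hodge}). The Chern numbers are added in \S\ref{s:chern}.

\section{Formal Hodge diamonds}\label{s:diamonds}

{\it Conventions.} Dimensions are complex. We fix a projective K3 surface $S$ and an
abelian surface $A$. We write $S^{[n]}$ for the Hilbert scheme of $n$ points, $\Kum_n$
for the generalized Kummer variety of dimension $2n$, and $A^{(n)}$ for the symmetric
product.

\subsection{The ring of diamonds}

A \emph{diamond} of degree $n$ is an array $(h^{p,q})_{0\leq p,q\leq2n}$ satisfying
\eqref{H}. We attach to it the Laurent polynomial
$$
E:=\sum_{p,q}(-1)^{p+q}h^{p,q}x^{p-n}y^{q-n},
$$
and we set
$$
a:=x+x^{-1},\qquad b:=y+y^{-1},\qquad s:=a+b,\qquad t:=ab.
$$
Condition \eqref{H} says that $E$ is a symmetric polynomial in $a,b$ of degree at most
$n$ in each variable. Equivalently, it is a polynomial in $s,t$ of total degree at most
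$n$. We homogenize it to degree $n$ with a third variable $z$. This identifies the
integral diamonds of degree $n$ with the component $R_n$ of the graded ring
$$
R:=\IZ[z,s,t].
$$

Let $\cM_n$ be the space of formal rational linear combinations of hyperk\"ahler manifolds
of dimension $2n$. The cartesian product makes $\cM:=\bigoplus_n\cM_n$ a graded ring, and
$E:\cM\to R_\IQ$ is a ring homomorphism by the K\"unneth formula. We denote by
$\cN\subset\cM$ the subalgebra generated by the $S^{[n]}$, the $\Kum_n$ and O'Grady's
sixfold. The two surfaces have the diamonds
$$
K:=E(S)=t+20z,\qquad T:=E(A)=t-2s+4z.
$$

\subsection{The known relations}

Consider the following point, in the coordinates $(z,s,t)$, and the following derivation:
$$
o:=(1,4,4),\qquad
D:=\frac{\partial}{\partial z}-8\frac{\partial}{\partial s}-20\frac{\partial}{\partial t}.
$$

\begin{lemma}\label{lemm:dictionary}
Let $P\in R_n\otimes\IQ$ be a diamond.
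\begin{enumerate}
\item One has $\sum_i(-1)^ib_ix^{i-2n}=P(1,2a,a^2)$. In particular, the Euler number is
$P(o)$.
\item The numbers $\chi^p$ all vanish if and only if $T$ divides $P$.
\item The left hand side of \eqref{S} is equal to $-(DP)(o)$.
\item Condition \eqref{O} holds if and only if $P(0,s,t)$ is even in $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), set $y=x$. For (2), setting $y=1$ gives
$\sum_p(-1)^p\chi^px^{p-n}=P(1,a+2,2a)$, and the points $(1:a+2:2a)$ are dense in the
line $T=0$.

For (3), expand $(p+q-2n)^2=(p-n)^2+(q-n)^2+2(p-n)(q-n)$. By \eqref{H}, the two squares
contribute equally to \eqref{S} and the last term contributes zero. So the left hand side
of \eqref{S} is the value of $6(x\partial_x)^2E-nE$ at $x=y=1$. At this point
$(x\partial_x)^2E=2\partial_aE=2(P_s+2P_t)(o)$, and Euler's identity gives
$nE=(P_z+4P_s+4P_t)(o)$. The formula follows.

For (4), the coefficient of $y^{-n}$ in $E$ is
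$\sum_p(-1)^ph^{p,0}x^{p-n}=P(0,1,a)$. Condition \eqref{O} says that the substitution
$x\mapsto-x$ multiplies it by $(-1)^n$. By homogeneity, this means $P(0,-1,a)=P(0,1,a)$.
\end{proof}

Note that $DK=0$, $DT=0$ and $T(o)=0$. Hence every multiple of $T$ satisfies \eqref{S}.

\subsection{Chern numbers}

Let $\Omega=\bigoplus_n\Omega_n$ be the ring of rational complex cobordism classes
satisfying \eqref{C}, where $\Omega_n$ consists of the classes of dimension $2n$. An
element of $\cM_n$ is \emph{null-cobordant} if all its Chern numbers vanish. Its
\emph{Milnor genus} is the Chern number $M:=\int\ch_{2n}$ of the tangent bundle, which
vanishes on nontrivial products.

\begin{theorem}[Oberdieck--Song--Voisin]\emph{(\cite{OSV})}\label{th:OSV}
The ring $\Omega$ is the polynomial algebra over $\IQ$ on the classes of the $S^{[n]}$,
$n\geq1$. Moreover:
$$
M(\Kum_n)=(2n-1)\,M(S^{[n]})=(-1)^n\frac{(2n+2)!}{n!^4}.
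$$
\end{theorem}

\begin{theorem}[Libgober--Wood]\emph{(\cite{LW}, see also \cite{S})}\label{th:LW}
In dimension $2n$, the polynomials in the Chern classes which express the $\chi^p$ through
\eqref{RR} satisfy:
$$
\sum_p(-1)^p\chi^p=c_{2n},\qquad
\sum_p(-1)^p(p-n)^2\chi^p=\frac n6\,c_{2n}+\frac16\,c_1c_{2n-1}.
$$
\end{theorem}

In particular \eqref{S} follows from \eqref{H}, \eqref{C} and \eqref{RR}. We deduce a
criterion for the absence of further relations.

\begin{lemma}\label{lemm:criterion}
\begin{enumerate}
\item Suppose that every multiple of $T$ in $R_n\otimes\IQ$ is the diamond of a
null-cobordant element of $\cM_n$. Then every linear relation valid on $\cM_n$ follows
from \eqref{H}, \eqref{C} and \eqref{RR}.
\item Suppose that every multiple of $T$ in $R_n\otimes\IQ$ satisfying \eqref{O} is the
diamond of a null-cobordant element of $\cN_n$. Then every linear relation valid on
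$\cN_n$ follows from \eqref{H}, \eqref{O}, \eqref{C} and \eqref{RR}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the relation as $\alpha+\beta$, where $\alpha$ involves the Hodge numbers and $\beta$
the Chern numbers. By the hypothesis and Lemma \ref{lemm:dictionary}(2), the form $\alpha$
vanishes on every array which satisfies \eqref{H} and $\chi^p=0$ for all $p$, and also
\eqref{O} in the second case. So $\alpha$ is a linear combination of these linear forms.
After subtracting a combination of \eqref{H} and \eqref{RR}, and of \eqref{O} in the
second case, we may assume that $\alpha=0$. Then $\beta$ vanishes on all products of
Hilbert schemes of $S$. By Theorem \ref{th:OSV} it vanishes on $\Omega_n$, so it follows
from \eqref{C}.
\end{proof}

\section{Generating formulas}\label{s:formulas}

In this section, formulas in which $z$ does not appear are written for $z=1$. With our
normalization of $E$, which we also apply to symmetric products, the formulas of
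G\"ottsche--Soergel read as follows.

\begin{theorem}[G\"ottsche--Soergel]\emph{(\cite{GS})}\label{th:GS}
Set
\begin{align*}
Q(q)&:=\prod_{\pm,\pm}(1-x^{\pm1}y^{\pm1}q)=1-tq+(s^2-2t-2)q^2-tq^3+q^4,\\
N(q)&:=\prod_{\pm}(1-x^{\pm1}q)(1-y^{\pm1}q)=1-sq+(t+2)q^2-sq^3+q^4.
\end{align*}
Then:
\begin{gather*}
\sum_{n\geq0}E(S^{[n]})q^n=\prod_{k\geq1}\frac1{(1-q^k)^{20}Q(q^k)},\qquad
\sum_{n\geq0}E(A^{(n)})q^n=\frac{N(q)^2}{(1-q)^4Q(q)},\\
T\cdot E(\Kum_{n-1})=\sum_{\lambda=(1^{m_1},2^{m_2},\ldots)\vdash n}
\gcd(\lambda)^4\prod_iE(A^{(m_i)}),
\end{gather*}
where $\gcd(\lambda)$ is the greatest common divisor of the parts of $\lambda$.
\end{theorem}

\subsection{Hilbert schemes}

It is convenient to invert the first series. Define $u_n\in R_n$ by
$$
\sum_{n\geq0}(-1)^nu_nq^n:=\Bigl(\sum_{n\geq0}E(S^{[n]})q^n\Bigr)^{-1}.
$$
So $u_n$ is the diamond of $(-1)^{n-1}S^{[n]}$ plus an integral combination of products of
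smaller Hilbert schemes. We have $u_1=K$, and we write $u:=u_2$.

\begin{proposition}\label{prop:hilb}
One has:
\begin{align*}
u&=s^2+17Kz-172z^2,\\
u_3&=20s^2z-1920z^3+152Kz^2-K^2z,\\
u_4&=191s^2z^2-11306z^4-Ks^2z+969Kz^3-17K^2z^2.
\end{align*}
\end{proposition}

\begin{proof}
Write $(1-q)^{20}Q(q)=1-Kq+e_2q^2-e_3q^3+e_4q^4-\cdots$. Since $t=K-20$, we get
$$
e_2=s^2+18K-172,\quad e_3=20s^2+151K-1920,\quad e_4=190s^2+780K-11134.
$$
Taking the product over $k$ gives $u_2=e_2-K$, $u_3=e_3-K^2+K$ and
$u_4=e_4-Ke_2+e_2+K^2-K$. It remains to homogenize.
\end{proof}

On the affine line defined by $T=0$ and $K=1$ we have $s=\frac12-8z$, hence
\begin{equation}\label{eq:lineT}
u=\tfrac14+9z-108z^2,\qquad u_3=4z-8z^2-640z^3.
\end{equation}
For $n\leq3$ the next lemma is known, see \cite[\S1]{OSV}.

\begin{lemma}\label{lemm:null}
Let $\xi\in\cM_n$ be such that $T$ divides $E(\xi)$. If $n\leq3$, or if $n=4$ and
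$M(\xi)=0$, then $\xi$ is null-cobordant.
\end{lemma}

\begin{proof}
By Theorem \ref{th:OSV}, $\xi$ is cobordant to a polynomial $\xi'$ in $S$, $S^{[2]}$ and
$S^{[3]}$. By \eqref{RR} and Lemma \ref{lemm:dictionary}(2), $T$ divides $E(\xi')$. The
monomials of degree $n$ in $K,u,u_3$ are among $K^n$, $K^{n-2}u$, $K^{n-3}u_3$ and $u^2$.
By \eqref{eq:lineT}, their restrictions to the line have the distinct degrees $0,2,3,4$ in
$z$, so they are linearly independent. Hence $\xi'=0$.
\end{proof}

\subsection{Kummer varieties and O'Grady's sixfold}

Set $G_n:=E(\Kum_n)$ and let $F$ be the diamond of O'Grady's sixfold.

\begin{proposition}\label{prop:kum}
One has:
\begin{align*}
G_2&=t^2+7t+96-s^2-4s,\\
G_3&=t^3+9t^2+48t+368-(2t+4)s^2-(4t+16)s,\\
G_4&=t^4+11t^3+50t^2+123t+770-(3t^2+13t+13)s^2\\
&\qquad+s^4+4s^3-(4t^2+28t+68)s,\\
F&=t^3+10t^2+176t+1120-2ts^2.
\end{align*}
\end{proposition}

\begin{proof}
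Write $E(A^{(n)})=T\varphi_n$. Expanding the second series of Theorem \ref{th:GS} gives
$\varphi_1=1$, $\varphi_2=t+4$ and
\begin{align*}
\varphi_3&=t^2+6t+11-s^2-2s,\\
\varphi_4&=t^3+8t^2+23t+28-(2t+4)s^2-(2t+6)s,\\
\varphi_5&=t^4+10t^3+38t^2+70t+61-(3t^2+12t+13)s^2\\
&\qquad+s^4+2s^3-(2t^2+10t+18)s.
\end{align*}
The sums over the partitions of $3$, $4$ and $5$ are
\begin{gather*}
G_2=\varphi_3+T+81,\qquad G_3=\varphi_4+T(\varphi_2+1)+16\varphi_2+256,\\
G_4=\varphi_5+T(\varphi_3+2\varphi_2+2)+625,
\end{gather*}
which are the first three formulas. By Mongardi--Rapagnetta--Sacc\`a \cite{MRS}, O'Grady's
sixfold has no odd rational cohomology, and its diamond is determined by
$h^{0,0}=h^{2,0}=1$, $h^{1,1}=6$, $h^{3,1}=12$, $h^{2,2}=173$ and $h^{3,3}=1144$. These
are the coefficients of the last polynomial expanded in $x$ and $y$.
\end{proof}

As a check, the values at $o$ are the Euler numbers $108$, $448$, $750$ and $1920$. Since
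$E(S^{[2]})=K^2-u$, we may replace $G_2$ by the simpler element
\begin{equation}\label{eq:v}
v:=\tfrac14\bigl(E(S^{[2]})-G_2\bigr)=sz+4Kz-46z^2.
\end{equation}

\section{Relations for all hyperk\"ahler manifolds}\label{s:all}

By Lemma \ref{lemm:dictionary}(3), the diamonds with coefficients in $\IZ[\frac1{30}]$
which satisfy \eqref{S} form a graded ring $\cA$.

\begin{theorem}\label{th:generators}
The $\IZ[\frac1{30}]$-algebra $\cA$ is generated by the diamonds of $S$, $A$, $S^{[2]}$,
$\Kum_2$ and $S^{[3]}$. Every multiple of $T$ in $R_\IQ$ is the diamond of a
null-cobordant element of $\cM$.
\end{theorem}

\begin{proof}
\textsc{Step 1.} Set $w:=4z-s$. Since $24z=K-T+2w$, we can use $K,T,w$ as coordinates over
$\IZ[\frac1{30}]$. In these coordinates $o=(24,0,0)$ and $D=12\,\partial/\partial w$. So
$\cA$ is spanned by the monomials $K^iT^jw^k$ with $(j,k)\neq(0,1)$. As an algebra it is
therefore generated by
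$$
K,\quad T,\quad w^2,\quad Tw,\quad w^3.
$$

\textsc{Step 2.} The subalgebra generated by the five diamonds contains $K,T,u,v,u_3$.
Modulo the span of $K^2,KT,T^2$, Proposition \ref{prop:hilb} and formula \eqref{eq:v} give
$$
u\equiv-\tfrac34w^2+\tfrac{17}{12}Tw,\qquad v\equiv-\tfrac38w^2+\tfrac13Tw.
$$
The determinant $\frac9{32}$ is a unit, so the subalgebra contains $w^2$ and $Tw$. For
$K=T=0$ we have $z=\frac w{12}$ and $s=-8z$, hence $u_3=-640z^3=-\frac{10}{27}w^3$. The
coefficient is a unit, and all other monomials of $\cA_3$ are products of elements already
obtained. So the subalgebra contains $w^3$.

\textsc{Step 3.} The diamonds of the null-cobordant elements of $\cM$ form an ideal of
$E(\cM)=\cA\otimes\IQ$. By Lemma \ref{lemm:null} it contains $T$ and $Tw$. Since
$R_\IQ=(\cA\otimes\IQ)+\IQ[K]\,w$, it contains $TR_\IQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
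We have $R_n\otimes\IZ[\frac1{30}]=\cA_n\oplus\IZ[\frac1{30}]\,K^{n-1}w$, and the form
\eqref{S} takes an invertible value on $K^{n-1}w$. Let $m$ be prime to $30$, and consider
a linear form on $R_n$ with values in $\IQ$ or in $\IZ/m$ which vanishes on all
hyperk\"ahler manifolds. By Theorem \ref{th:generators} it vanishes on $\cA_n$, so it is a
multiple of \eqref{S}. This proves part (1). Part (2) follows from Theorem
\ref{th:generators} and Lemma \ref{lemm:criterion}(1).
\end{proof}

\begin{corollary}
Consider a rational linear combination of Chern numbers on the hyperk\"ahler manifolds of
dimension $2n$. It is equal to a linear combination of Hodge numbers if and only if it is
a combination of the $\chi^p$. It is equal to a linear combination of Betti numbers if and
only if it is a multiple of the Euler number.
\end{corollary}

\begin{proof}
A linear form in the Hodge numbers which equals a combination of Chern numbers vanishes on
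$TR_\IQ$ by Theorem \ref{th:generators}. So it is a combination of the $\chi^p$. If it
involves only Betti numbers, it also vanishes on the multiples of $s^2-4tz=w^2-4Tz$, by
Lemma \ref{lemm:dictionary}(1). It then vanishes on the ideal $(T,w^2)$, whose part of
degree $n$ is the kernel of $P\mapsto P(o)$ in $\cA_n\otimes\IQ$. The converse statements
follow from \eqref{RR}.
\end{proof}

\section{Hodge numbers in the simply connected case}\label{s:hodge}

From now on the coefficients are rational and we set $K=1$, that is, $t=1-20z$. This
identifies $R_n\otimes\IQ$ with the space of polynomials in $z,s$ of degree at most $n$.
Multiplication by $K$ becomes the inclusion. The elements computed in \S\ref{s:formulas}
become:
\begin{align*}
T&=1-16z-2s,\qquad u=s^2+17z-172z^2,\qquad v=sz+4z-46z^2,\\
u_3&=20s^2z-1920z^3+152z^2-z,\\
G_3&=36s^2z+64sz^2-4992z^3-2s^2-4sz+888z^2-51z+1,\\
F&=40s^2z-6400z^3-2s^2+976z^2-50z+1,\\
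u_4&=191s^2z^2-11306z^4-s^2z+969z^3-17z^2,\\
G_4&=s^4+4s^3z-953s^2z^2-1108sz^3+90310z^4\\
&\qquad+107s^2z+132sz^2-20677z^3-3s^2-4sz+1790z^2-69z+1.
\end{align*}
By Lemma \ref{lemm:dictionary}, condition \eqref{O} defines the space $C_n$ spanned by the
monomials of degree at most $n$ other than the odd powers of $s$. Condition \eqref{S}
becomes $\partial P=0$, where
$$
\partial P:=(P_z-8P_s)\big|_{(z,s)=(1/24,\,1/6)}.
$$
For $n\geq1$ we set
$$
B_n:=C_n\cap\ker\partial,\qquad V_n:=E(\cN_n)\subset B_n,\qquad W_n:=V_n\oplus\IQ z.
$$
Since $\partial z=1$, we have $C_n=B_n\oplus\IQ z$. So $V_n=B_n$ if and only if $W_n=C_n$.
Note that $V_n\subset V_{n+1}$ and $V_mV_n\subset V_{m+n}$.

The following element of $V_2$ plays a special role:
\begin{equation}\label{eq:d}
d:=u-2v-\tfrac14=-\tfrac14\,T\ell,\qquad\text{where }\ell:=1-20z+2s.
\end{equation}

\begin{theorem}\label{th:span}
For $n=2,3,4$ one has $C_n=W_n\oplus\IQ z^2$. Moreover $zd\in V_3$ and
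$C_4=W_4\oplus\IQ z^2d$. For $n=1$ and for $n\geq5$ one has $V_n=B_n$.
\end{theorem}

\begin{proof}
The case $n=1$ is clear. Set $e:=z^2/320$.

\textsc{Step 1.} The space $W_2$ has the basis $1,z,u,v$, so $C_2=W_2\oplus\IQ e$. Modulo
$W_2$ we have
$$
z^2=320e,\qquad sz\equiv14720e,\qquad s^2\equiv55040e.
$$
The space $W_3$ is obtained by adjoining $u_3$, $G_3$ and $F$. Their cubic parts form a
basis of the span of $z^3,sz^2,s^2z$, so $C_3=W_3\oplus\IQ e$. Solving
$u_3\equiv G_3\equiv F\equiv0$, we find modulo $W_3$:
\begin{equation}\label{eq:cubics}
z^3\equiv41e,\qquad sz^2\equiv552e,\qquad s^2z\equiv1504e.
\end{equation}
It follows that
\begin{equation}\label{eq:uzvz}
uz\equiv-108e,\qquad vz\equiv-54e.
\end{equation}
Hence $zd\in W_3$. As a multiple of $T$ it lies in $\ker\partial$, so $zd\in V_3$.

\textsc{Step 2.} Let $W'$ be the span of $W_3$ and of $u^2,uv,v^2$. Then $W_4$ is the span
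of $W'$, $u_4$ and $G_4$. We substitute
$$
s^2=u-17z+172z^2,\qquad sz=v-4z+46z^2
$$
in the identity $(sz)^2=z^2s^2$ and in the products $z^2\cdot sz$, $z^2\cdot s^2$,
$sz\cdot s^2$ and $s^2\cdot s^2$. With \eqref{eq:cubics} and \eqref{eq:uzvz}, this gives
modulo $W'$:
\begin{align*}
1944z^4&\equiv uz^2-92vz^2+8839e,\\
sz^3&\equiv vz^2+46z^4-164e,\\
s^2z^2&\equiv uz^2+172z^4-697e,\\
s^3z&\equiv46uz^2+172vz^2+7912z^4-37160e,\\
s^4&\equiv344uz^2+29584z^4-143616e.
\end{align*}
So $uz^2,vz^2,e$ span $C_4/W'$. They form a basis, because $\dim C_4=13$ and
$\dim W'\leq10$. The last four congruences and Step 1 give
\begin{align*}
u_4&\equiv191uz^2+21546z^4-100342e,\\
G_4&\equiv-425uz^2-420vz^2-63342z^4+288532e.
\end{align*}
We eliminate $z^4$ with the first congruence, and add the definition of $d$:
$$
\begin{pmatrix}12u_4\\12G_4\\z^2d\end{pmatrix}\equiv
\begin{pmatrix}2425&-12236&-28517\\-5491&30932&6335\\1&-2&-80\end{pmatrix}
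\begin{pmatrix}uz^2\\vz^2\\e\end{pmatrix}.
$$
The upper left $2\times2$ minor is $7822224\neq0$, so $C_4=W_4\oplus\IQ e$. The
determinant of the whole matrix is
$$
\det\begin{pmatrix}-7386&165483\\19950&-432945\end{pmatrix}=-103654080\neq0,
$$
so $C_4=W_4\oplus\IQ z^2d$.

\textsc{Step 3.} By \eqref{eq:uzvz} there is a $\gamma\in\IQ$ such that
$vz+54e-\gamma z\in V_3$. Since $d,v\in V_2$ and $zd\in V_3$, the space $V_5$ contains
$$
d\cdot(vz+54e-\gamma z)-v\cdot zd+\gamma\,zd=54\,ed.
$$
Hence $z^2d\in V_5$, and Step 2 shows that $C_4\subset W_5$.

\textsc{Step 4.} Let $L_n$ be the space of homogeneous parts of degree $n$ of the elements
of $C_n$. It consists of all forms of degree $n$ if $n$ is even, and of those divisible by
$z$ if $n$ is odd. The quadratic parts $\bar u=s^2-172z^2$ and $\bar v=z(s-46z)$ of $u$
and $v$ are coprime. So the ideal they generate contains every form of degree at least
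$3$, and therefore
$$
L_n=\bar uL_{n-2}+\bar vL_{n-2}\qquad(n\geq5).
$$
By Steps 1 and 2, the projection $V_n\to L_n$ is surjective for $n=3$ and $n=4$. By the
last formula it is surjective for all $n\geq3$. Together with Step 3 this gives $W_5=C_5$,
and then $W_n=C_n$ for all $n\geq5$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sc}, parts (1) and (2)]
The span of the diamonds of the simply connected hyperk\"ahler manifolds of dimension $2n$
lies between $V_n$ and $B_n$. For $n\leq4$, all known examples are deformations of products
of the generators of $\cN$. So part (2) follows from Theorem \ref{th:span}.

For part (1), consider $\delta:=s^2-4tz=s^2-4z+80z^2\in B_2$. Its Betti numbers vanish by
Lemma \ref{lemm:dictionary}(1), and $\delta\equiv252z^2$ modulo $W_2$. Hence
$B_n=V_n+\IQ\delta$ for $n=2,3,4$. For every $n$, the spaces $V_n$ and $B_n$ therefore give
the same sequences of Betti numbers.

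It remains to identify these sequences. A sequence $(b_i)$ satisfying Poincar\'e duality
and $b_1=0$ corresponds to a polynomial in $a$ of degree at most $2n$ without a term
$a^{2n-1}$. Each such polynomial comes from $C_n$. Indeed, the elements $z^{n-j}t^j$ for
$j\leq n$ and $z^{n-1-j}st^j$ for $j\leq n-2$ satisfy \eqref{O}, and they give $a^{2j}$ and
$2a^{2j+1}$. Condition \eqref{S} depends only on the Betti numbers, so the sequences which
also satisfy \eqref{S} come from $B_n$.
\end{proof}

\begin{remark}
For $n=2$, the additional relation satisfied by $S^2$, $S^{[2]}$ and $\Kum_2$ is
$$
h^{1,1}+4h^{2,1}=2h^{0,0}+19h^{2,0}.
$$
It is universal for simply connected fourfolds if and only if every irreducible
hyperk\"ahler fourfold satisfies $b_2+2b_3=23$.
\end{remark}

\section{Hodge and Chern numbers in the simply connected case}\label{s:chern}

Let $I_n\subset V_n$ be the space of diamonds of the null-cobordant elements of $\cN_n$,
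and let $J_n$ be the space of multiples of $T$ in $C_n$. We have $I_mV_n\subset I_{m+n}$,
and $I_n\subset J_n$ by \eqref{RR}. In view of Lemma \ref{lemm:criterion}(2), part (3) of
Theorem \ref{th:sc} is a consequence of the following result.

\begin{theorem}
For $n\geq6$ one has $I_n=J_n$.
\end{theorem}

\begin{proof}
\textsc{Step 1.} We first construct four null-cobordant elements. By \eqref{eq:d}, Theorem
\ref{th:span} and Lemma \ref{lemm:null}, we have $d\in I_2$ and $zd\in I_3$. Modulo $W_3$,
Step 1 of the preceding section gives $Tz^2\equiv-1440e$ and $Tsz\equiv2880e$. So
$$
f:=Tz(s+2z)
$$
lies in $W_3\cap\ker\partial=V_3$, and $f\in I_3$ by Lemma \ref{lemm:null}.

On the line $T=0$, substituting $s=\frac12-8z$ gives
$$
G_4+7u_4=\tfrac5{16}-\tfrac{51}2z+945z^2-12816z^3+46656z^4.
$$
Set $\tilde u:=u-\frac14$. By \eqref{eq:lineT}, the polynomial
$$
r:=G_4+7u_4-4\tilde u^2-\tfrac{63}8u_3+\tfrac{19}3\tilde u-\tfrac5{16}
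$$
vanishes on this line. It is the diamond of $\Kum_4-7S^{[4]}$ plus a combination of
nontrivial products. The Milnor genus of this element is zero by Theorem \ref{th:OSV}, so
$r\in I_4$ by Lemma \ref{lemm:null}. At the point
$(z,s)=(\frac1{24},-\frac1{12})$, which lies on the line $\ell=0$, we find
$$
24^2\tilde u=96,\qquad24^3u_3=1232,\qquad24^4u_4=2826,\qquad24^4G_4=3042.
$$
Hence
\begin{equation}\label{eq:r}
24^4\,r\bigl(\tfrac1{24},-\tfrac1{12}\bigr)=-360\neq0.
\end{equation}

\textsc{Step 2.} We claim that $dC_{n-2}\subset I_n$. Since $d\in I_2$ and $zd\in I_3$, the
space $I_n$ contains $d\,(V_{n-2}+zV_{n-3})$. As $n-3\geq3$, the space $zV_{n-3}$ contains
$z$ and $z^2d$. As $n-2\geq4$, Theorem \ref{th:span} gives
$W_{n-2}+\IQ z^2d=C_{n-2}$. This proves the claim.

\textsc{Step 3.} Let $P\in J_n$. The polynomial $P(0,s)$ is even and divisible by
$T(0,s)=1-2s$. So it is the product of $d(0,s)=s^2-\frac14$ with an even polynomial of
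degree at most $n-2$. Hence
$$
P\equiv TzP_1\pmod{dC_{n-2}}
$$
for a polynomial $P_1$ of degree at most $n-2$. Parametrize the line $\ell=0$ by
$s=10z-\frac12$. Since $d$ vanishes on this line, we get a linear map
$$
\psi:J_n\longrightarrow\IQ[z]_{\leq n-2},\qquad
\psi(P):=\frac P{Tz}\Big|_{\ell=0}=P_1\big|_{\ell=0}.
$$
If $\psi(P)=0$, then $\ell$ divides $P_1$. In this case $TzP_1$ is the product of $d$ with
a multiple of $z$ of degree at most $n-2$, so $P\in dC_{n-2}$. Thus $\ker\psi\subset I_n$
by Step 2, and it suffices to prove that $\psi(I_n)=\IQ[z]_{\leq n-2}$.

\textsc{Step 4.} On the line $\ell=0$ we have
$$
u=\tfrac14+7z-72z^2,\qquad u_3=4z-48z^2+80z^3,\qquad
F+30u_3=\tfrac12+100z-1064z^2.
$$
Together with $1$, these span $\IQ[z]_{\leq3}$. Using also the products $u^iu_3^j$, we see
that $V_m$ restricts onto $\IQ[z]_{\leq m}$ for every $m\geq3$. Now
$\psi(f)=12z-\frac12$. So $\psi(fV_{n-3})$ is the space of all polynomials of degree at
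most $n-2$ which vanish at $z=\frac1{24}$. By \eqref{eq:r}, the polynomial $\psi(r)$ does
not vanish there. Since $fV_{n-3}$ and $r$ lie in $I_n$, the theorem follows.
\end{proof}

\end{document}
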